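\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\let\epsilon=\varepsilon
\def\calM{{\mathcal{M}}}
\def\calA{{\mathcal{A}}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\body}{body}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The Threshold for Polynomial Mixing of Glauber Dynamics
for Colouring Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many colours Glauber dynamics needs in order to mix in
polynomial time on all bounded-degree graphs of treewidth $t\geq2$.
The answer is $t+3$. With $q\geq t+3$ colours, the mixing time on any
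$n$-vertex graph of treewidth~$t$ and maximum degree~$\Delta$ is
$n^{O(1+\Delta/q)}$, where the implicit constant depends only on~$t$.
The order of the exponent is optimal for $q\leq\Delta/(10\ln\Delta)$.
With $t+2$ colours the dynamics is still ergodic, but its mixing time can be
$e^{\Omega(n)}$. This happens already for $4$-colourings of outerplanar
graphs of maximum degree~$5$.
\end{abstract}

\section{Introduction}

Glauber dynamics for proper $q$-colourings is ergodic on a tree as soon as
$q\geq3$. Hayes, Vera and Vigoda~\cite{HVV} asked whether so few colours can
make it super-polynomially slow on a complete tree of bounded degree.
Goldberg, Jerrum and Karpinski~\cite{GJK} showed that they cannot, and Lucier,
Molloy and Peres~\cite{LMP} reached the same conclusion for all trees of
bounded degree. On these graphs, then, ergodicity is enough for polynomial
mixing. This paper settles the corresponding question for every value of the
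treewidth.

The dynamics is ergodic on graphs of treewidth~$t$ when $q\geq t+2$, and the
results for trees suggest that this should also be the condition for
polynomial mixing. We show that it fails for every $t\geq2$, and that one more
colour suffices. For fixed $t\geq2$, $q$ and $\Delta\geq4t-3$, the worst case
over $n$-vertex graphs of treewidth at most~$t$ and maximum degree at
most~$\Delta$ is as follows.
\begin{center}
\begin{tabular}{ll}
Number of colours & Worst-case mixing time\\ \hline
$q\leq t+1$ & not ergodic (on $K_{t+1}$)\\
$q=t+2$ & $e^{\Theta(n)}$\\
$t+3\leq q\leq\Delta/(10\ln\Delta)$ & $n^{\Theta(\Delta/q)}$\\
any $q\geq t+3$ & $n^{O(1+\Delta/q)}$
\end{tabular}
\end{center}
The implicit constants depend only on~$t$.

\section{Previous work}

For the complete $b$-ary tree with $3\leq q\leq b/(2\ln b)$, the bounds
in~\cite{GJK} are $n^{O(b/\log b)}$ and $n^{\Omega(b/(q\log b))}$. The work
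of Lucier, Molloy and Peres~\cite{LM,LMP} gives
$n^{O(1+\Delta/(q\log\Delta))}$ for every tree and every $q\geq3$, and shows
that the complete tree attains this. The transition to near-linear mixing on
the complete tree, near $q=b/\ln b$, was studied by Tetali, Vera, Vigoda and
Yang~\cite{TVVY} and by Sly and Zhang~\cite{SZ}.

For larger treewidth, the polynomial bounds that we know of all require $q$
to grow with~$\Delta$. Berger, Kenyon, Mossel and Peres~\cite{BKMP} bound the
relaxation time in terms of cutwidth when $q\geq\Delta+2$, which gives a
polynomial bound if $t$, $q$ and $\Delta$ are fixed. Still with
$q\geq\Delta+2$, Heinrich~\cite{Hei} obtains $n^{O(t^3)}$, and Eppstein and
Frishberg~\cite{EF} and Chen~\cite{Chen} give bounds of the form
$n^{O(t\Delta\log q)}$ and $n^{O(t\Delta)}$. Very recently, Mizgerd~\cite{Miz},
and independently Shi and Shao (see~\cite{Miz}), proved polynomial mixing on
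all graphs for $q\geq\Delta+2$. The results of~\cite{HVV} apply with fewer
colours to graphs of small spectral radius, but need $q$ to be at least of
order $\Delta/\log\Delta$. In Theorem~\ref{thm:upper} the number of colours
can be a constant independent of~$\Delta$.

Colourings of bounded-treewidth graphs can be sampled by dynamic programming,
and chains that exchange colours on whole Kempe components mix quickly on
chordal and outerplanar graphs~\cite{Hei,WYZ}. The slow mixing in
Theorem~\ref{thm:exp} occurs on such graphs, so it is a feature of
single-vertex updates.

\section{Proof techniques}

The threshold has a topological explanation. The colourings of a clique
$K_{t+1}$ are the vertices of a cell complex $\Hom(K_{t+1},K_q)$, which has the
homotopy type of a wedge of spheres of dimension $q-t-1$~\cite{BK}. A colouring
of a chain of overlapping cliques traces a walk in this complex, and
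recolouring one vertex deforms the walk.

When $q=t+2$ the complex is a graph, and for $t\geq2$ its universal cover is a
branching tree. We join three chains at a common clique. The median of the
three lifted endpoints is then conserved, except on an exponentially small set
of colourings. Homotopy invariants were used for reachability questions by
Wrochna~\cite{Wro}, and the mechanism is the one that de~Gennes~\cite{dG}
proposed for the slow motion of star polymers. The polynomial lower bound
uses recursive majority, following~\cite{BKMP,GJK}.

For the upper bound we split the tree decomposition recursively and give
different vertices different weights, as in~\cite{LMP}. The obstacle is that,
once the colours on two separators are fixed, the part between them may not be
ergodic at all. When $q\geq t+3$ the complex is simply connected. We use this
to find a reasonably likely set of colourings of the part which can absorb
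arbitrary changes at one end without passing them to the other. Related
buffers appear in the recolouring algorithm of Bousquet and Bartier~\cite{BB},
and bisection with a facilitating event is a standard tool for kinetically
constrained models~\cite{CMRT}.

\section{The problem}

Let $G=(V,E)$ have $n\geq2$ vertices, and let $\Omega$ be its set of proper
colourings with colours in $[q]=\{0,\ldots,q-1\}$. A step of the Metropolis
Glauber dynamics~$\calM$ proposes a uniformly random pair
$(v,c)\in V\times[q]$, and gives $v$ the colour~$c$ unless a neighbour of~$v$
has that colour. Write $P$ for the transition matrix and $\pi$ for the uniform
distribution on~$\Omega$. The mixing time $\tau(G)$ is the least number of
steps after which, from every starting state, the total variation distance
from~$\pi$ is at most $1/(2e)$. We prove three theorems.

\begin{theorem}\label{thm:upper}
For every $t\geq1$ there is a constant $C(t)$ with the following property.
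If $q\geq t+3$, and $G$ has treewidth at most~$t$ and maximum degree at
most~$\Delta$, then
$$\tau(G)\leq n^{C(t)(1+\Delta/q)}.$$
\end{theorem}

\begin{theorem}\label{thm:exp}
Suppose $t\geq2$ and $q=t+2$. For every sufficiently large~$n$ there is an
$n$-vertex chordal graph~$G$, of treewidth~$t$ and maximum degree at most
$4t-3$, with $\tau(G)\geq e^{n/250}$. When $t=2$, the graph is outerplanar.
\end{theorem}

\begin{theorem}\label{thm:poly}
Suppose $4\leq q\leq\Delta/(10\ln\Delta)$. For every sufficiently large~$n$
there is an $n$-vertex graph~$G$, of treewidth~$2$ and maximum degree at
most~$\Delta$, with $\tau(G)\geq n^{\Delta/(20q)}$.
\end{theorem}

The constant $C(t)$ given by our proof is very large, and we do not estimate it.

A set of colourings is \emph{connected} if any two of its members can be joined
within the set by changing one vertex at a time. The following fact is well
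known; see~\cite{DFFV}.

\begin{observation}\label{obs:greedy}
Order the vertices of a graph, and give each a list of colours whose size
exceeds its number of earlier neighbours by at least~$s$. The set of proper
list colourings is non-empty if $s\geq1$ and connected if $s\geq2$.
\end{observation}

For connectivity, use induction and move the last vertex to another colour
whenever a neighbour needs its present one. Graphs of treewidth~$t$ are
$t$-degenerate, so $\calM$ is ergodic on them when $q\geq t+2$.

For $A\subseteq\Omega$ put $Q(A)=\sum_{x\in A,\,y\notin A}\pi(x)P(x,y)$. The
conductance~$\Phi$ is the minimum of $Q(A)/\pi(A)$ over sets with
$0<\pi(A)\leq1/2$. For an ergodic chain,
\begin{equation}\label{eq:cond}
\frac1{4\Phi}\leq\tau(G)\leq
1+\max\Big\{\frac2{\Phi^2},\frac q2\Big\}\ln(2eq^n).
\end{equation}
The first inequality is the bottleneck bound~\cite{LP}. The second is the
usual eigenvalue bound~\cite{LP}, since the spectral gap is at least
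$\Phi^2/2$~\cite{SJ} and $P(x,x)\geq1/q$ makes every eigenvalue at least
$-1+2/q$. Ergodicity alone gives $\Phi\geq1/(nq^{n+1})$, which proves the upper
bound in the second row of the table.

\section{Strips}\label{sec:strips}

Suppose $G$ has treewidth at most~$t$ and $n>t$. Then $G$ has a tree
decomposition $(B_p)_{p\in T}$ in which every bag has $t+1$ vertices and
adjacent bags share exactly $t$ vertices~\cite{Bod}. The tree~$T$ has $n-t$
nodes. Label the vertices of one bag $0,\ldots,t$. Moving outwards, let each
new vertex inherit the label of the vertex that it replaces. We call this label
the \emph{track} $\tr(v)$. Each bag contains one vertex of each track, so
adjacent vertices have different tracks.

For a subtree $T'$, let $V(T')$ be the union of its bags. We use two standard
facts. Adjacent vertices of $V(T')$ share a bag of~$T'$. If subtrees $T_1$ and
$T_2$ meet in a single node~$c$, then $V(T_1)\cap V(T_2)=B_c$, and no edge joins
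$V(T_1)\setminus B_c$ to $V(T_2)\setminus B_c$.

A \emph{strip} $R=(T',a,b)$ is a subtree $T'$ with two specified nodes, possibly
equal. Its \emph{size} is the number of edges of~$T'$, its \emph{spine} is the
path from $a$ to~$b$, and its \emph{rank} is $|B_b\setminus B_a|$. Its body and
interior are
$$\body(R)=V(T')\setminus B_a,\qquad \inn(R)=V(T')\setminus(B_a\cup B_b).$$
If $T_1$ and $T_2$ meet only in~$c$, the \emph{concatenation} of $(T_1,a,c)$
and $(T_2,c,b)$ is $(T_1\cup T_2,a,b)$. A strip has rank~$0$ exactly when $a=b$,
and we then call it a \emph{bush}. A \emph{link} is a strip consisting of the
single edge~$ab$; its interior is empty. Every strip is a concatenation of
bushes and links.

Let $R$ have rank $k\geq1$, and put $I=B_a\cap B_b$. Every bag on the spine
contains~$I$. Set $c_0=a$, and let $c_{j+1}$ be the first spine node after $c_j$
with $B_{c_j}\cap B_{c_{j+1}}=I$, if there is one. If this sequence ends at
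$c_\ell$, we say that $R$ has $\ell$ \emph{blocks}. Note that $\ell\geq1$. The
part of~$R$ from $c_j$ to the node before $c_{j+1}$ has rank less than~$k$, and
so does the part from $c_\ell$ to~$b$. This proves the following.

\begin{observation}\label{obs:blocks}
A strip of rank $k\geq1$ with $\ell$ blocks is a concatenation of $2\ell+1$
strips, each of which is a link or has rank less than~$k$.
\end{observation}

\section{The upper bound}

Throughout this section $q\geq t+3$, and constants implicit in $O(\cdot)$ depend
only on~$t$. Put $\Lambda=e^{1+\Delta/q}$. Since $\Lambda\geq e$, any constant
depending on~$t$ is at most $\Lambda^{O(1)}$. Our aim is the following bound.

\begin{lemma}\label{lem:main}
$\Phi\geq\Lambda^{-O(\log n)}$.
\end{lemma}

To deduce Theorem~\ref{thm:upper}, we may take $\Delta$ to be the actual maximum
degree. If $q>3\Delta$ then $\tau(G)=O(n\log n)$ by Jerrum's theorem~\cite{Jer}.
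Otherwise $q\leq3n$, and (\ref{eq:cond}) gives
$\tau(G)\leq\Lambda^{O(\log n)}=n^{O(1+\Delta/q)}$.

\subsection*{Proof of Lemma~\ref{lem:main}}

\subsubsection*{Flexible pairs}

Let $X$ and $D$ be disjoint vertex sets. Write $\Omega(X)$ for the set of proper
colourings of $G[X]$. For $\sigma\in[q]^D$, not necessarily proper, let
$\Omega(X|\sigma)$ consist of those $x\in\Omega(X)$ for which
$x(v)\neq\sigma(u)$ whenever $v\in X$ is adjacent to $u\in D$. Vertices outside
$X\cup D$ play no part. For a real function $f$ on $\Omega(X|\sigma)$ and
$v\in X$, put
$$\nabla_vf=\frac1{q\,|\Omega(X)|}\sum_{\{x,x'\}}|f(x)-f(x')|,$$
where the sum is over pairs in $\Omega(X|\sigma)$ that differ exactly at~$v$.
For a non-empty set $Y$, let $f(Y)$ be the mean of $f$ on~$Y$, and let
$\dev_Yf$ be the mean of $|f-f(Y)|$ on~$Y$. For any real~$\mu$, the quantity
$\dev_Yf$ is at most twice the mean of $|f-\mu|$ on~$Y$.

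Two elements of $[q]^D$ are \emph{close} if they differ in at most one vertex.
Let $0<\delta\leq1$ and $w:X\to[0,\infty)$. We say that $(X|D)$ is
\emph{$(\delta,w)$-flexible} if there are sets
$Y_\sigma\subseteq\Omega(X|\sigma)$, for $\sigma\in[q]^D$, such that
\begin{enumerate}
\item[(F1)] $|Y_\sigma\cap Y_{\sigma'}|\geq\delta|\Omega(X)|$ whenever $\sigma$
and $\sigma'$ are close (in particular, when they are equal);
\item[(F2)] $\dev_{Y_\sigma}f\leq\sum_{v\in X}w(v)\nabla_vf$ for every $\sigma$
and every function $f$ on $\Omega(X|\sigma)$.
\end{enumerate}
It is \emph{fully} $(\delta,w)$-flexible if we can take
$Y_\sigma=\Omega(X|\sigma)$. We call $\delta$ the \emph{density} and $w$ the
\emph{weights}. Both conditions persist if $\delta$ is decreased or $w$ is
increased. The gradients in (F2) include transitions outside~$Y_\sigma$, so
$Y_\sigma$ itself need not be connected.

\begin{lemma}\label{lem:small}
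Suppose $|X|+|D|\leq N$. Suppose there are sets $Y_\sigma$, each contained in a
connected subset of $\Omega(X|\sigma)$, with
$Y_\sigma\cap Y_{\sigma'}\neq\emptyset$ for close $\sigma,\sigma'$. Then $(X|D)$
is $(1/C,C)$-flexible, for a constant $C$ depending only on~$N$. It is fully so
if $Y_\sigma=\Omega(X|\sigma)$ for all~$\sigma$.
\end{lemma}

\begin{proof}
For $q<8N$ there are finitely many cases, and each has a finite constant. For
$q\geq8N$ we prove full flexibility directly. Greedy colouring gives
$|\Omega(X|\sigma)\cap\Omega(X|\sigma')|\geq(q/2)^{|X|}$, so (F1) holds.

Choose $x,y\in\Omega(X|\sigma)$ independently and uniformly. Then choose
uniformly an injective map $z:X\to[q]$ avoiding the colours of $x$, $y$
and~$\sigma$. Each of $(x,z)$ and $(y,z)$ takes any given value with probability
at most $(2/q)^{2|X|}$. Pass from $x$ to~$z$, and from $y$ to~$z$, by recolouring
the vertices in a fixed order. All intermediate colourings lie in
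$\Omega(X|\sigma)$. A given directed transition fixes $|X|+1$ coordinates of
$(x,z)$, so the first path uses it with probability at most
$4^Nq^{-|X|-1}\leq4^N/(q|\Omega(X)|)$. The same holds for the second path. Hence
$\dev_{\Omega(X|\sigma)}f\leq\mathbb E|f(x)-f(y)|\leq4^{N+1}\sum_v\nabla_vf$.
\end{proof}

The next lemma combines two flexible pairs. It is important that the weights
on~$X$ do not enter the new weights on~$Z$.

\begin{lemma}\label{lem:comp}
Let $X,Z,D$ be disjoint, and let $S\subseteq Z\cup D$ contain all neighbours
of~$X$ in $Z\cup D$. Suppose $(X|S)$ is $(\delta,w)$-flexible with sets
$Y_\eta$, and $(Z|D)$ is $(\delta,w')$-flexible with sets~$Y'_\sigma$. Then
$(X\cup Z|D)$ is flexible with sets
$$Y''_\sigma=\{(z,x):z\in Y'_\sigma,\ x\in Y_{(\sigma,z)|_S}\},$$
density $\delta^2$, and weights
$$2\delta^{-2}w'\ \text{ on }Z,\qquad
2\delta^{-2}\Big(1+\sum_{u\in S\cap Z}w'(u)\Big)w\ \text{ on }X.$$
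If both given pairs are fully flexible, so is the new one.
\end{lemma}

\begin{proof}
We have $|\Omega(X\cup Z)|\leq|\Omega(X)||\Omega(Z)|$. Thus (F1) follows by
first choosing $z\in Y'_\sigma\cap Y'_{\sigma'}$ and then choosing~$x$.

For (F2), fix $\sigma$ and $f$, and abbreviate $Y_{(\sigma,z)|_S}$ to~$Y_z$. For
$z\in\Omega(Z|\sigma)$, let $g(z)$ be the mean of $f(z,\cdot)$ on~$Y_z$, and let
$e(z)=\dev_{Y_z}f(z,\cdot)$. Applying (F2) for each~$z$ gives
\begin{equation}\label{eq:E}
\frac1{|\Omega(Z)|}\sum_ze(z)\leq\mathcal E:=\sum_{v\in X}w(v)\nabla_vf.
\end{equation}
Suppose $z$ and $z'$ differ exactly at~$v$, and let $J=Y_z\cap Y_{z'}$. The mean
of $f(z,\cdot)$ on~$J$ is within $e(z)/\delta$ of $g(z)$, by (F1), and equals
$g(z)$ if $v\notin S$. Therefore
$$|g(z)-g(z')|\leq\frac1{\delta|\Omega(X)|}\sum_{x\in J}|f(z,x)-f(z',x)|
+1_{v\in S}\,\frac{e(z)+e(z')}\delta.$$
Each $z$ belongs to fewer than $q$ such pairs, so summing gives
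\begin{equation}\label{eq:grad}
\nabla_vg\leq\delta^{-1}(\nabla_vf+1_{v\in S}\,\mathcal E)\qquad(v\in Z).
\end{equation}
Under the uniform distribution on $Y''_\sigma$, each $z$ has probability at most
$1/(\delta|Y'_\sigma|)$. So the mean of $|f-g(Y'_\sigma)|$ on $Y''_\sigma$ is at
most
$$\delta^{-1}\big(e(Y'_\sigma)+\dev_{Y'_\sigma}g\big)
\leq\delta^{-2}\mathcal E+\delta^{-1}\sum_{v\in Z}w'(v)\nabla_vg,$$
where we used (\ref{eq:E}) and $|Y'_\sigma|\geq\delta|\Omega(Z)|$.
Substituting (\ref{eq:grad}) and multiplying by~$2$ proves (F2). The last
assertion is immediate from the definition of $Y''_\sigma$.
\end{proof}

Flexibility can be upgraded to full flexibility if the sets $Y_\sigma$ are easy
to reach.

\begin{lemma}\label{lem:upgrade}
Let $(X|D)$ be $(\delta,w)$-flexible with sets~$Y_\sigma$. Let $X'\subseteq X$,
and let $S\subseteq(X\cup D)\setminus X'$ contain all neighbours of~$X'$ in
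$(X\cup D)\setminus X'$. Suppose $(X'|S)$ is fully $(\delta,w')$-flexible.
Partition each $\Omega(X|\sigma)$ into fibres according to the colours
outside~$X'$, and suppose $|F\cap Y_\sigma|\geq\delta|F|$ for every fibre~$F$.
Then $(X|D)$ is fully $(\delta,4\delta^{-2}(w+w'))$-flexible, where $w'=0$
outside~$X'$.
\end{lemma}

\begin{proof}
Only (F2) needs proof. Put $\mu=f(Y_\sigma)$. Average the inequality
$|f(F)-\mu|\leq|f(F)-f(x)|+|f(x)-\mu|$ over $x\in F\cap Y_\sigma$. This gives
$$\sum_{x\in F}|f(x)-\mu|\leq2\delta^{-1}|F|\dev_Ff
+\delta^{-1}\sum_{x\in F\cap Y_\sigma}|f(x)-\mu|.$$
Each fibre is a copy of some $\Omega(X'|\eta)$ and has $|F|\leq|\Omega(X')|$, so
$$\sum_F|F|\dev_Ff\leq|\Omega(X)|\sum_{v\in X'}w'(v)\nabla_vf.$$
Now sum over~$F$, divide by
$|\Omega(X|\sigma)|\geq|Y_\sigma|\geq\delta|\Omega(X)|$, and apply (F2)
to~$Y_\sigma$.
\end{proof}

\subsubsection*{Counting extensions}

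The next lemma is the only part of the proof of Lemma~\ref{lem:main} that uses
the degree bound.

\begin{lemma}\label{lem:count}
There is $\delta_0=\Lambda^{-O(1)}$ such that, for every strip $R=(T',a,b)$ with
body~$X$ and all close $\sigma,\sigma'\in[q]^{B_a}$,
$$|\Omega(X|\sigma)\cap\Omega(X|\sigma')|\geq\delta_0|\Omega(X)|.$$
\end{lemma}

\begin{proof}
Root $T'$ at~$a$. For a node $p\neq a$ with parent~$p'$, let $v_p$ be the vertex
of $B_p\setminus B_{p'}$, and let $S_p=B_p\cap B_{p'}\cap X$. The map
$p\mapsto v_p$ is a bijection onto~$X$. Say that two colourings in $\Omega(X)$
are equivalent if, on every $B_p\cap X$, they induce the same partition into
colour classes. It suffices to prove the bound within the class of a fixed
colouring~$x$.

A uniform member $y$ of this class can be generated from the root outwards. If
$x(v_p)=x(u)$ for some $u\in S_p$, then $y(v_p)=y(u)$. Otherwise we call $v_p$
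\emph{fresh}, and $y(v_p)$ is uniform on $[q]\setminus y(S_p)$. Call a vertex
of~$X$ \emph{marked} if it has a neighbour in~$B_a$. There are at most
$(t+1)\Delta$ marked vertices, and compatibility with $\sigma$ and $\sigma'$
depends only on their colours.

{\bf Case 1: $q\geq3t+4$.\quad} Each marked vertex takes the colour of a
particular fresh vertex. The probability that all these fresh vertices avoid the
at most $t+2$ colours used by $\sigma$ and $\sigma'$ is at least
$$\Big(1-\frac{t+2}{q-t}\Big)^{(t+1)\Delta}=e^{-O(\Delta/q)}.$$

{\bf Case 2: $q<3t+4$.\quad} First we find one compatible colouring $y^*$ in the
class. At each fresh vertex~$v_p$, choose a colour outside $y^*(S_p)$,
$\sigma(B_p\cap B_a)$ and $\sigma'(B_p\cap B_a)$. At most $t+1$ colours are
excluded. By induction from the root, the colours of $B_p\cap X$ avoid those that
$\sigma$ and $\sigma'$ give to $B_p\cap B_a$, for every~$p$. So $y^*$ is
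compatible with both.

Next we describe $y$ using permutations of~$[q]$. Let $g_p$ be uniform on the
subgroup fixing each colour of $x(S_p)$, independently for $p\neq a$. Let $h_a$
be the identity and $h_p=h_{p'}g_p$. Setting $y(v)=h_p(x(v))$ for
$v\in B_p\cap X$ is consistent, and reproduces the rule above. Fix an outcome
$(h^*_p)$ which gives~$y^*$.

We claim that a product of any number of independent uniform elements of
subgroups of the symmetric group takes each of its possible values with
probability at least $(q!)^{-q!}$. Indeed, multiplying by one more factor
averages the distribution over cosets. The support never shrinks. If it stays
the same, the least positive probability does not decrease. It can grow fewer
than $q!$ times, and each time the least positive probability falls by a factor
of at most~$q!$.

Let $M$ consist of $a$, the nodes $p$ for which $v_p$ is marked, and the lowest
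common ancestors of these nodes. Then $|M\setminus\{a\}|\leq2(t+1)\Delta$. For
$p\in M\setminus\{a\}$, let $\bar p$ be its nearest proper ancestor in~$M$. The
permutations $h_{\bar p}^{-1}h_p$ are products over disjoint sets of nodes, so
they are independent. By the claim, $h_p=h^*_p$ for all $p\in M$ with
probability at least $(q!)^{-2q!(t+1)\Delta}$. This is $\Lambda^{-O(1)}$ because
$q=O(1)$. On this event $y$ agrees with $y^*$ on all marked vertices.
\end{proof}

\subsubsection*{Fixing both ends of a strip}

For $m>k$, the cells of the complex $\Hom(K_k,K_m)$ are the $k$-tuples of
pairwise disjoint non-empty subsets of an $m$-set of colours. Its vertices are
the injective maps from $\{1,\ldots,k\}$ to the colours, and two are adjacent if
they differ in one coordinate. Its $2$-cells are triangles, in which one
coordinate takes three values, and squares, in which two coordinates take two
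values each. We use the following theorem of Babson and Kozlov~\cite{BK}.

\begin{proposition}\label{prop:BK}
$\Hom(K_k,K_m)$ is homotopy equivalent to a wedge of $(m-k)$-dimensional spheres.
In particular, it is simply connected if $m\geq k+2$.
\end{proposition}

\begin{lemma}\label{lem:ends}
There is an integer $r\geq2$, depending only on~$t$, with the following property.
Let $R=(T',a,b)$ have positive rank and exactly $r+1$ blocks. Let $Z$ be a set of
interior vertices, each lying in a bag on the spine. Then for
$\sigma\in[q]^{B_a\cup B_b}$ there are sets $Y_\sigma$, each contained in a
connected subset of $\Omega(Z|\sigma)$, with
$Y_\sigma\cap Y_{\sigma'}\neq\emptyset$ for close $\sigma,\sigma'$.
\end{lemma}

\begin{proof}
Adjacent vertices of $Z\cup B_a\cup B_b$ share a bag on the spine. Order $Z$ by
first appearance along the spine. Each vertex has at most $t$ neighbours which
are earlier or in~$B_a$, and at most $t+1$ in~$B_b$. If $q\geq2t+3$,
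Observation~\ref{obs:greedy} allows us to take $Y_\sigma=\Omega(Z|\sigma)$. So
assume $q\leq2t+2$.

Let $k$ be the rank, and let $I$ and $c_0,\ldots,c_{r+1}$ be as in
Section~\ref{sec:strips}. For $v\in Z$, let $d(v)$ be the least $j\leq r-1$ such
that $v$ appears on the spine at or before~$c_j$. If there is none, let $d(v)=r$.
Thus $1\leq d(v)\leq r$. No vertex outside $I$ lies in both $B_{c_j}$ and
$B_{c_{j+1}}$. It follows that $d$ differs by at most~$1$ on adjacent vertices
of~$Z$, that neighbours of $B_a\setminus I$ have $d=1$, and that neighbours of
$B_b\setminus I$ have $d=r$.

The vertices of $Z$ use only the $k$ tracks not used by~$I$. Let $\calA(\sigma)$
be the graph of injective maps from these tracks to $[q]\setminus\sigma(I)$. At
least $q-(t+1-k)\geq k+2$ colours are available, so $\calA(\sigma)$ is the
$1$-skeleton of a simply connected complex.

Let $u_1,\ldots,u_k$ be the vertices of $B_a\setminus I$, in the order in which
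they leave the spine bags, and number their tracks $1,\ldots,k$. A vertex of $Z$
in track~$j$ appears only after $u_j$ has left, so it can be adjacent to $u_i$
only if $i>j$. Put
$$\calA_a(\sigma)=\{\kappa\in\calA(\sigma):
\kappa(j)\neq\sigma(u_i)\text{ whenever }i>j\}.$$
Here track~$j$ has a list of at least $j+2$ colours, so $\calA_a(\sigma)$ is
non-empty and connected by Observation~\ref{obs:greedy}. Define $\calA_b(\sigma)$
in the same way, reading the spine from~$b$.

Call a sequence $\kappa_1,\ldots,\kappa_r$ in $\calA(\sigma)$ \emph{legal} if
$\kappa_1\in\calA_a(\sigma)$, $\kappa_r\in\calA_b(\sigma)$, and
$\kappa_i(j)\neq\kappa_{i+1}(j')$ for all $i<r$ and $j\neq j'$. A legal sequence
defines a colouring
$$v\mapsto\kappa_{d(v)}(\tr(v))$$
in $\Omega(Z|\sigma)$. If two legal sequences differ in just one value
$\kappa_i(j)$, their colourings differ on an independent set. These colourings
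can therefore be joined by single-vertex changes.

A \emph{route} is a walk in $\calA(\sigma)$ from $\calA_a(\sigma)$ to
$\calA_b(\sigma)$. A route with at most $r$ terms can be \emph{padded} to a legal
sequence by repeating terms. Let $Y_\sigma$ be the set of colourings defined by
paddings of routes with at most $q^{t+1}$ terms.

Since $\calA_a(\sigma)$ and $\calA_b(\sigma)$ are connected,
Proposition~\ref{prop:BK} shows that any two routes are related by the following
moves and their inverses.
\begin{enumerate}
\item Delete the first or the last term, provided that the result is a route.
\item Replace $\kappa,\kappa',\kappa$ by $\kappa$, or replace two sides
$\kappa,\kappa',\kappa''$ of a triangle by $\kappa,\kappa''$.
\item Replace two sides $\kappa,\kappa',\lambda$ of a square by the other two,
$\kappa,\kappa'',\lambda$.
\end{enumerate}
Given $t$, there are finitely many possibilities for $q$, $k$, the three sets of
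maps, and a pair of routes with at most $q^{t+1}$ terms. Fix a sequence of moves
for each possibility. Choose $r\geq(2t+2)^{t+1}$ so that no route occurring in
these sequences has more than $r$ terms.

Each move can be carried out on legal sequences, one value at a time. First, any
two paddings of the same route are related by changes
$\kappa,\kappa,\kappa'\leftrightarrow\kappa,\kappa',\kappa'$. We may therefore
use a padding in which the term to be deleted or changed is not repeated. For
move~1, replace that term by its neighbour in the sequence. For move~2, replace
$\kappa'$ by~$\kappa$. For move~3, pass through $\kappa,\kappa,\lambda$. This is
legal because different tracks use disjoint sets of colours on a square. Hence
$Y_\sigma$ lies in a connected subset of $\Omega(Z|\sigma)$.

Finally, let $\sigma$ and $\sigma'$ be close. Imposing the conditions for both
removes at most one more colour from each list. By
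Observation~\ref{obs:greedy}, the graph $\calA(\sigma)\cap\calA(\sigma')$ is
connected, and its subsets $\calA_a(\sigma)\cap\calA_a(\sigma')$ and
$\calA_b(\sigma)\cap\calA_b(\sigma')$ are non-empty. A shortest path between
these subsets has at most $q^{t+1}$ terms and is a route for both $\sigma$
and~$\sigma'$. So $Y_\sigma\cap Y_{\sigma'}\neq\emptyset$.
\end{proof}

Fix this~$r$. Call a strip of positive rank \emph{long} if it has at least $r+1$
blocks.

\subsubsection*{Good strips}

For $K,W\geq1$, a strip $R=(T',a,b)$ is \emph{$(K,W)$-good} if $(\body(R)|B_a)$
is fully flexible with weight~$K$ on $B_b\setminus B_a$ and weight~$W$ on
$\inn(R)$. By Lemma~\ref{lem:count}, the density can always be taken to
be~$\delta_0$. By Lemma~\ref{lem:small}, strips of size at most~$1$ are
$(O(1),O(1))$-good.

\begin{lemma}\label{lem:concat}
If $K\geq\Lambda$, the concatenation of two $(K,W)$-good strips is
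$(K^{O(1)},K^{O(1)}W)$-good.
\end{lemma}

\begin{proof}
Let the strips be $R_1=(T_1,a,c)$ and $R_2=(T_2,c,b)$. Apply
Lemma~\ref{lem:comp} with $X=\body(R_2)$, $Z=\body(R_1)$, $D=B_a$ and $S=B_c$.
The weights on $S\cap Z$ sum to at most $(t+1)K$, so every weight is multiplied
by at most $K^{O(1)}$. Each vertex of $B_b\setminus B_a$ lies in
$B_b\setminus B_c$ or in $B_c\setminus B_a$, and so had weight~$K$.
\end{proof}

Iterating this lemma alone would make $K$ grow much too quickly. The next lemma
resets~$K$, at the cost of multiplying $W$ by a power of~$K$. Its implicit
constants do not depend on $K$, $W$ or~$m$.

\begin{lemma}\label{lem:reset}
Let $K\geq\Lambda$, and suppose all strips of size at most~$m$ are $(K,W)$-good.
Then they are all $(\Lambda^{O(1)},K^{O(1)}W)$-good.
\end{lemma}

\begin{proof}
We prove two statements about strips $R=(T',a,b)$ of size at most~$m$, by
induction on the rank~$k$.
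\begin{enumerate}
\item[(a)] $R$ is $(\Lambda^{O(1)},K^{O(1)}W)$-good.
\item[(b)] If $R$ is long or is a bush, then $(\inn(R)|B_a\cup B_b)$ is
$(\Lambda^{-O(1)},K^{O(1)}W)$-flexible.
\end{enumerate}
The implicit constants may grow with~$k$, which is harmless since $k\leq t+1$.
For $k=0$, the set $B_b\setminus B_a$ is empty and both statements follow from
the hypothesis. Now suppose $k\geq1$, and let $R$ have $\ell$ blocks.

{\bf Step 1: (a) when $\ell\leq r+1$.\quad}
By Observation~\ref{obs:blocks}, $R$ is a concatenation of $O(1)$ links and
strips of smaller rank. Apply (a) to the latter, and then apply
Lemma~\ref{lem:concat} $O(1)$ times, with first parameter $\Lambda^{O(1)}$.

{\bf Step 2: (b) when $\ell=r+1$.\quad}
Split $R$ using Observation~\ref{obs:blocks}. Split again any piece which is not
a link, a bush or a long strip, and repeat. The rank falls each time. We obtain
at most $(2r+3)^{t+1}$ pieces, each of which is a link or a strip of smaller rank
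to which (b) applies.

Let $Z$ be the union of the end bags of the pieces, with $B_a\cup B_b$ removed.
Then $|Z|=O(1)$. By Lemmas~\ref{lem:ends} and~\ref{lem:small},
$(Z|B_a\cup B_b)$ is flexible with density and weights depending only on~$t$.
The rest of $\inn(R)$ is the disjoint union of the interiors of the pieces. Add
these one at a time using Lemma~\ref{lem:comp}, taking $S$ to be the union of the
end bags of the piece being added. This $S$ always lies in $Z\cup B_a\cup B_b$.
Throughout the $O(1)$ applications, the density therefore remains
$\Lambda^{-O(1)}$ and the weights on~$Z$ remain $\Lambda^{O(1)}$. The other
weights are $K^{O(1)}W$.

{\bf Step 3: (b) when $\ell>r+1$.\quad}
Put $c=c_{\ell-r-1}$. Write $R$ as a concatenation of $R_1=(T_1,a,c)$ and
$R_2=(T_2,c,b)$. Then $R_2$ has rank~$k$ and exactly $r+1$ blocks, and
$B_a\cap B_c=B_c\cap B_b=I$. The bag at $c_{\ell-r}$ meets each of $B_c$ and
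$B_b$ in~$I$. Consequently, the set
$$U=B_b\setminus B_a=B_b\setminus B_c$$
has no neighbours in $V(T_1)\setminus I$.

By the hypothesis on~$R_1$, the pair $(\body(R_1)|B_a\cup B_b)$ is thus fully
flexible, with density~$\delta_0$, weight~$K$ on $B_c\setminus I$ and weight~$W$
elsewhere. Apply Lemma~\ref{lem:comp} with $Z=\body(R_1)$, $X=\inn(R_2)$ and
$S=B_c\cup B_b$, using Step~2 for~$R_2$. Since $X\cup Z=\inn(R)$, this
proves~(b).

{\bf Step 4: (a) when $\ell>r+1$.\quad}
The set $U$ has $k$ vertices. Its neighbours in $B_a$ all lie in~$I$, which
leaves it at least $k+2$ colours. By Observation~\ref{obs:greedy} and
Lemma~\ref{lem:small}, $(U|B_a)$ is fully flexible with density and weights
depending only on~$t$. Apply Lemma~\ref{lem:comp} with $Z=U$, $X=\inn(R)$,
$D=B_a$ and $S=B_a\cup B_b$, using Step~3. This shows that $(\body(R)|B_a)$ is
flexible with density $\Lambda^{-O(1)}$, weight $\Lambda^{O(1)}$ on~$U$, and
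weight $K^{O(1)}W$ elsewhere.

The resulting set $Y_\sigma$ has a simple description, because the pairs for
$\body(R_1)$ and $U$ were fully flexible. A colouring in
$\Omega(\body(R)|\sigma)$ belongs to $Y_\sigma$ exactly when its restriction to
$\inn(R_2)$ lies in the set that Step~2 assigns to the colours on $B_c\cup B_b$.

Take $X'=\body(R_2)=U\cup\inn(R_2)$, and fix the colours outside~$X'$. There are
at least $\Lambda^{-O(1)}|\Omega(U)|$ compatible colourings of~$U$. Each has at
least $\Lambda^{-O(1)}|\Omega(\inn(R_2))|$ completions belonging to~$Y_\sigma$.
So $Y_\sigma$ contains a fraction $\Lambda^{-O(1)}$ of every fibre. By Step~1,
$(X'|B_c)$ is fully flexible with weight $\Lambda^{O(1)}$ on~$U$ and weight
$K^{O(1)}W$ elsewhere. Lemma~\ref{lem:upgrade} now gives~(a).
\end{proof}

\subsubsection*{Completing the analysis}

Choose $K_0=\Lambda^{O(1)}$, with $K_0\geq\Lambda$, so that it bounds the first
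parameter in the conclusion of Lemma~\ref{lem:reset} and so that all strips of
size at most~$1$ are $(K_0,K_0)$-good. Suppose $m\geq3/2$ and all strips of size
at most $2m/3$ are $(K_0,W)$-good. We bound the weights for strips of size at
most~$m$.

Consider first a bush $(T',a,a)$ of size~$s$, where $2\leq s\leq m$. Grouping the
branches at a centroid~$c$, we can write $T'$ as the union of two subtrees which
meet only in~$c$ and have at most $2s/3$ edges each. Call them $T_1$ and $T_2$,
with $a\in T_1$. Apply Lemma~\ref{lem:concat} to $(T_1,a,c)$ and $(T_2,c,c)$. The
concatenation has the same body as the bush, so the bush is
$(\Lambda^{O(1)},\Lambda^{O(1)}W)$-good.

A general strip of size at most~$m$ is a concatenation of a strip of size at most
$m/2$, a bush or link, and another strip of size at most $m/2$. By
Lemma~\ref{lem:concat}, it too is $(\Lambda^{O(1)},\Lambda^{O(1)}W)$-good.
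Lemma~\ref{lem:reset} then shows that all strips of size at most~$m$ are
$(K_0,\Lambda^{O(1)}W)$-good.

After $O(\log n)$ repetitions, we find that a bush $(T,a,a)$ on the whole
decomposition is $(K_0,\Lambda^{O(\log n)})$-good. The pair $(B_a|\emptyset)$ is
fully flexible with constant parameters, by Observation~\ref{obs:greedy} and
Lemma~\ref{lem:small}. Combining the two by Lemma~\ref{lem:comp}, we obtain
$$\dev_\Omega f\leq\Lambda^{O(\log n)}\sum_{v\in V}\nabla_vf$$
for every $f$ on~$\Omega$. If $n\leq t$, this follows directly from
Lemma~\ref{lem:small}. Let $f$ be the indicator of a set~$A$ with
$\pi(A)\leq1/2$. The left-hand side is $2\pi(A)(1-\pi(A))\geq\pi(A)$, and the sum
on the right is $nQ(A)$. This proves Lemma~\ref{lem:main}. \qed

\section{The lower bounds}

\subsection*{Proof of Theorem~\ref{thm:exp}}

\subsubsection*{The graph and its colourings}

Let $L=\lfloor(n-t-1)/3\rfloor$, and assume $L\geq t+1$. Start with a clique on
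$u_0,\ldots,u_t$, with indices taken modulo $t+1$. For each $i\in\{0,1,2\}$, add
an \emph{arm} of $L$ new vertices as follows. In the sequence
$$u_i,u_{i+1},\ldots,u_{i+t},v^i_1,\ldots,v^i_L,$$
join any two terms at distance at most~$t$. Add at most two isolated vertices to
make the total~$n$. They have no effect on the argument, and we ignore them.

Each arm vertex is attached to an existing clique of size~$t$, so $G$ is chordal
and has treewidth~$t$. Arm vertices have degree at most~$2t$. A central vertex has
different numbers of neighbours in the three arms, each at most~$t$, so its degree
is at most $t+t+(t-1)+(t-2)=4t-3$. For $t=2$, the graph consists of three strips
of triangles attached to the three sides of a triangle, and is outerplanar.

Give $u_j$ track~$j$, and give $v^i_m$ track $j(i,m)=i+m-1\bmod(t+1)$. For
$0\leq m\leq L$, \emph{window}~$m$ of arm~$i$ consists of terms
$m+1,\ldots,m+t+1$ of its sequence. Each window is a clique with one vertex in
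each track, and window~$0$ is the central clique. A colouring of a window is an
element of the set $\calA$ of injective maps $\{0,\ldots,t\}\to[q]$. Since
$q=t+2$, such a map misses exactly one colour.

For $\kappa\in\calA$, let $\kappa s_j$ be obtained by giving track~$j$ the missing
colour. This operation is an involution, so it defines a right action on $\calA$
of the group
$$\Gamma=\langle s_0,\ldots,s_t\mid s_0^2=\cdots=s_t^2=1\rangle.$$
The vertex $v^i_m$ has either the colour of the vertex it replaces in the window,
or the colour missing from window $m-1$. Put $\epsilon^i_m=0$ in the first case
and $\epsilon^i_m=1$ in the second. Colourings correspond bijectively to choices
of the central colouring $\kappa\in\calA$ and the $3L$ bits $\epsilon^i_m$. Under
$\pi$, these are all independent and uniform. Define
$$g_i=s_{j(i,1)}^{\epsilon^i_1}\,s_{j(i,2)}^{\epsilon^i_2}\cdots
s_{j(i,L)}^{\epsilon^i_L}\in\Gamma.$$

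The Cayley graph of $\Gamma$, with edges $\{g,gs_j\}$, is a $(t+1)$-regular tree,
and left multiplications are automorphisms of it. Let $\med(g_0,g_1,g_2)$ be the
unique vertex common to the three paths between $g_0$, $g_1$ and~$g_2$. For a
colouring~$x$, put
$$\Psi(x)=\kappa\cdot\med(g_0,g_1,g_2)\in\calA.$$
Call $x$ \emph{critical} if some $g_i$ lies on the path between the other two.

\begin{lemma}\label{lem:inv}
If $x$ is not critical and $P(x,y)>0$, then $\Psi(y)=\Psi(x)$.
\end{lemma}

\begin{proof}
Suppose a vertex~$v$ in track~$j$ changes from colour $\alpha$ to colour~$\beta$.
Every window containing $v$ misses $\beta$ before the change and misses $\alpha$
after it. So the bit between two consecutive windows containing~$v$ is~$0$, both
before and after. A bit between a window containing $v$ and one not containing it
belongs to track~$j$, and is flipped. No other bit changes.

If $v$ is in arm~$i$ but not in its last window, two bits are flipped and all bits
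between them are zero. Since
$s_j^{\epsilon}s_j^{\epsilon'}=s_j^{1-\epsilon}s_j^{1-\epsilon'}$, the element
$g_i$ is unchanged.

If $v$ is central, then $\kappa$ becomes $\kappa s_j$ and every $g_i$ becomes
$s_jg_i$. The median is also multiplied on the left by~$s_j$, so $\Psi$ is
unchanged.

If $v$ is in the last window of arm~$i$, then $g_i$ becomes $g_is_j$. The median
is the point nearest to $g_i$ on the path between the other two elements. As $g_i$
is not on that path, moving it to a neighbour does not change this point.
\end{proof}

\subsubsection*{Critical colourings are rare}

\begin{lemma}\label{lem:rare}
For each $i$ and each $g\in\Gamma$, we have
$\Pr(g_i=g)\leq(12/13)^{\lfloor L/3\rfloor/2}$.
\end{lemma}

\begin{proof}
On $\ell^2(\Gamma)$, define $(\Pi_jf)(g)=(f(g)+f(gs_j))/2$. These are orthogonal
projections. The distribution of $g_i$ is obtained by applying
$\Pi_{j(i,1)},\ldots,\Pi_{j(i,L)}$ in turn to the point mass at the identity.
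Since $t\geq2$, any three consecutive indices $a,b,c$ are distinct.

The edges labelled $a$, $b$ or $c$ form a disjoint union of $3$-regular trees,
whose adjacency operator has norm $2\sqrt2$~\cite{Kes}. Hence, for every
$h\in\ell^2(\Gamma)$,
$$\sum_{j\in\{a,b,c\}}\|h-\Pi_jh\|^2\geq\frac{3-2\sqrt2}2\|h\|^2
\geq\frac1{12}\|h\|^2.$$
Let $f_1=\Pi_af$, $f_2=\Pi_bf_1$ and $f_3=\Pi_cf_2$, and take $h=f_2$. The term
for $b$ is zero. The term for $a$ is at most $\|f_1-f_2\|^2$, as $f_1$ lies in the
range of~$\Pi_a$. Therefore
$$\tfrac1{12}\|f_3\|^2\leq\tfrac1{12}\|f_2\|^2
\leq\|f_1-f_2\|^2+\|f_2-f_3\|^2=\|f_1\|^2-\|f_3\|^2.$$
So $\|f_3\|^2\leq\frac{12}{13}\|f\|^2$. Apply this to $\lfloor L/3\rfloor$
successive triples, and bound each probability by the $\ell^2$ norm.
\end{proof}

The $g_i$ are independent, and the path between two of them has at most $2L+1$
vertices. A random colouring is therefore critical with probability at most
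$$p=3(2L+1)(12/13)^{\lfloor L/3\rfloor/2}.$$
Since $\kappa$ is uniform and independent of the bits, $\Psi$ is uniform
on~$\calA$. Choose half of the $(t+2)!$ elements of $\calA$, and let $A$ be their
preimage under~$\Psi$. Then $\pi(A)=1/2$, and $Q(A)\leq p$ by
Lemma~\ref{lem:inv}. By (\ref{eq:cond}), $\tau(G)\geq1/(8p)$. As
$\ln(13/12)/18>1/225$, this exceeds $e^{n/250}$ for large~$n$. \qed

\subsection*{Proof of Theorem~\ref{thm:poly}}

The hypothesis implies $\Delta>100$, so $m=\lfloor\Delta/4\rfloor\geq\Delta/5$.
Take the complete ternary tree of height $h=\lfloor\log_3(n/\Delta)\rfloor$, and
replace each edge by $m$ parallel paths of length two. This graph has
treewidth~$2$, maximum degree at most~$\Delta$, and at most $\Delta3^h\leq n$
vertices. Add isolated vertices to obtain~$G$.

The paths replacing an edge have $(q-1)^m$ colourings if its ends have the same
colour, and $(q-2)^m$ otherwise. Under $\pi$, the colours of the tree vertices
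therefore form a Markov chain down the tree. A child differs from its parent with
probability
$$\epsilon=\frac{(q-1)(q-2)^m}{(q-1)^m+(q-1)(q-2)^m}\leq qe^{-m/q}.$$
Since $4q\leq\Delta\leq e^{\Delta/(10q)}$, we have
\begin{equation}\label{eq:eps}
4\epsilon\leq e^{-\Delta/(10q)}\leq1/\Delta.
\end{equation}

Label each leaf with its colour. Label an internal tree vertex with the majority
label of its children if there is one, and with the label of its first child
otherwise. By symmetry, the root label is uniform on~$[q]$.

Let $p_j$ be the probability that the label of a vertex at height $j<h$ differs
from the colour of its parent. If the label of an internal vertex differs from its
own colour, then so do the labels of at least two of its children. Thus
$p_0=\epsilon$ and $p_j\leq\epsilon+3p_{j-1}^2$. Since $\epsilon\leq1/12$,
induction gives $p_j\leq2\epsilon$.

The root label can change only when a leaf is recoloured. Moreover, at each of the
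$h$ ancestors of this leaf, the two children off the path to the leaf must have
different labels. Given the colours on the path, these $h$ events are independent,
and each has probability at most $4\epsilon$. Let $A$ be the set of colourings
whose root label is less than $\lfloor q/2\rfloor$. Then
$1/3\leq\pi(A)\leq1/2$ and $Q(A)\leq(4\epsilon)^h$. By (\ref{eq:cond}) and
(\ref{eq:eps}),
$$\tau(G)\geq\tfrac1{12}\,e^{h\Delta/(10q)}.$$
For large $n$ we have $h\geq0.9\ln n$, and the right-hand side exceeds
$n^{\Delta/(20q)}$. \qed

\end{document}
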